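\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{convention}[theo]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\pd}{\partial}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\dd}{\,\mathrm{d}}

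\begin{document}
\title[The Stokes operator in exterior Lipschitz domains]{The Stokes operator in exterior Lipschitz domains: $\H^\infty$-calculus beyond the Helmholtz range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\BR^n$ $(n\geq3)$ be an exterior or a bounded Lipschitz domain. We prove that the Stokes operator on $\L^p_\sigma(\Omega)$ has a bounded $\H^\infty$-calculus, and hence maximal regularity, if $\max\{3/2,2n/(n+3)\}-\varepsilon<p<2n/(n-3)+\varepsilon$. For $n=3$ this means $3/2-\varepsilon<p<\infty$, and we also obtain the $\L^\infty$-resolvent estimate uniformly down to $\lambda=0$. For $n\geq4$ already the resolvent estimate is new in this range, even on bounded domains. Together with $\L^p$-$\L^q$-estimates for the Stokes semigroup, this yields mild solutions to the three-dimensional Navier--Stokes equations for data in $\L^p_\sigma(\Omega)$ for every $3\leq p<\infty$.
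\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $\Omega\subset\BR^n$ $(n\geq3)$ be an exterior Lipschitz domain. This article is concerned with the resolvent problem
\begin{align}\label{Eq: resolvent}
\left\{\begin{aligned}
\lambda u-\Delta u+\nabla\pi&=f&&\text{in }\Omega,\\
\dv u&=0&&\text{in }\Omega,\\
u&=0&&\text{on }\pd\Omega.
\end{aligned}\right.
\end{align}
Here $\lambda$ lies in a sector $\Sigma_\theta:=\{z\in\BC\setminus\{0\}\mid|\arg z|<\theta\}$ with $\theta\in(0,\pi)$, and $f$ belongs to $\L^p_\sigma(\Omega)$, the $\L^p$-closure of the space $\C^\infty_{c,\sigma}(\Omega)$ of divergence-free test fields. Our arguments apply to bounded Lipschitz domains as well.

On bounded Lipschitz domains, Shen~\cite{She12} established the estimate $|\lambda|\|u\|_{\L^p}\leq C\|f\|_{\L^p}$ for
\begin{align}\label{Eq: old range}
\Big|\frac1p-\frac12\Big|<\frac1{2n}+\varepsilon.
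\end{align}
For the same exponents, Kunstmann and Weis~\cite{KW} obtained maximal regularity and a bounded $\H^\infty$-calculus. Tolksdorf and Watanabe~\cite{TW} proved bounded analyticity, maximal regularity, and $\L^p$-$\L^q$-estimates on exterior Lipschitz domains under~\eqref{Eq: old range}; their gradient estimates were extended in~\cite{Wat}. If $n=3$, then~\eqref{Eq: old range} is the range in which the Helmholtz decomposition exists~\cite{FMM}.

Recently, Shen~\cite{She26} showed that on \emph{bounded three-dimensional} Lipschitz domains the resolvent estimate for solenoidal $f$ holds for $3/2-\varepsilon<p\leq\infty$. He also showed that it can fail on bounded Lipschitz domains for $p<3/2$ in every dimension $n\geq3$, and noted that~\eqref{Eq: old range} remained the best known range for $n\geq4$. More is known for $\C^1$-boundaries. There, Geng and Shen proved the resolvent estimate for $1<p<\infty$~\cite{GS1} and for $p=\infty$~\cite{GS2}, the latter only for large $|\lambda|$ if $\Omega$ is exterior, and Liang~\cite{Lia} proved maximal regularity on bounded domains.

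Our purpose is to develop the $\L^p$-theory on Lipschitz domains under the condition
\begin{align}\label{Eq: new range}
\frac12-\frac3{2n}-\varepsilon<\frac1p<\frac12+\min\Big\{\frac16,\frac3{2n}\Big\}+\varepsilon.
\end{align}
We always take $\varepsilon$ so small that $p=1$ is excluded and that $p=\infty$ is included only for $n=3$. For $n=4$, for instance, \eqref{Eq: new range} covers $3/2\leq p\leq8$, whereas~\eqref{Eq: old range} covers $8/5\leq p\leq8/3$.

Let $\BP$ be the orthogonal projection onto $\L^2_\sigma(\Omega)$, and let $A_2$ be the self-adjoint operator in $\L^2_\sigma(\Omega)$ associated with the Dirichlet form on $\W^{1,2}_{0,\sigma}(\Omega)$. As in~\cite{TW}, the Stokes operator $A_p$ is the closure of the part of $A_2$ in $\L^p_\sigma(\Omega)$. The first main result reads as follows.

\begin{theo}\label{Thm: main}
Let $\Omega\subset\BR^n$ $(n\geq3)$ be an exterior or a bounded Lipschitz domain. There exists $\varepsilon>0$ such that the following holds for all $p\leq q$ that satisfy~\eqref{Eq: new range} and $p<\infty$.
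\begin{enumerate}
\item The operator $A_p$ is densely defined, injective, and sectorial of angle zero, and it has a bounded $\H^\infty(\Sigma_\omega)$-calculus for every $\omega\in(0,\pi)$. In particular, $-A_p$ generates a bounded analytic semigroup $(T(t))_{t\geq0}$ on $\L^p_\sigma(\Omega)$.
\item For $t>0$ and $f\in\L^p_\sigma(\Omega)$,
\begin{align}\label{Eq: LpLq}
\|T(t)f\|_{\L^q(\Omega)}\leq Ct^{-\frac n2(\frac1p-\frac1q)}\|f\|_{\L^p(\Omega)}.
\end{align}
\item If $p\geq2$, then for $t>0$, $G\in\C_c^\infty(\Omega;\BC^{n\times n})$, and $g\in\C_c^\infty(\Omega;\BC^n)$,
\begin{align}
\|T(t)\BP\dv G\|_{\L^q(\Omega)}&\leq Ct^{-\frac12-\frac n2(\frac1p-\frac1q)}\|G\|_{\L^p(\Omega)},\label{Eq: div}\\
\|\nabla T(t)\BP g\|_{\L^{p'}(\Omega)}&\leq Ct^{-\frac12-\frac n2(\frac1p-\frac1q)}\|g\|_{\L^{q'}(\Omega)}.\label{Eq: grad}
\end{align}
\item If $n=3$ and $\theta\in(0,\pi)$, then for all $\lambda\in\Sigma_\theta$ and all bounded $f\in\L^2_\sigma(\Omega)$,
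\begin{align*}
|\lambda|\|(\lambda+A_2)^{-1}f\|_{\L^\infty(\Omega)}\leq C\|f\|_{\L^\infty(\Omega)}.
\end{align*}
\end{enumerate}
\end{theo}

The second main result concerns the Cauchy problem $\pd_tu+A_pu=f$, $u(0)=0$.

\begin{theo}\label{Thm: MR}
Let $\Omega$ and $\varepsilon$ be as in Theorem~\ref{Thm: main}, let $p<\infty$ satisfy~\eqref{Eq: new range}, and let $1<\varrho<\infty$. Then $A_p$ has maximal regularity, that is, for $f\in\L^\varrho(0,\infty;\L^p_\sigma(\Omega))$ the solution to the Cauchy problem satisfies
\begin{align*}
\|\pd_tu\|_{\L^\varrho(0,\infty;\L^p(\Omega))}+\|A_pu\|_{\L^\varrho(0,\infty;\L^p(\Omega))}\leq C\|f\|_{\L^\varrho(0,\infty;\L^p(\Omega))}.
\end{align*}
\end{theo}

On bounded domains in $\BR^3$, the sectoriality of $A_p$ and statement~(4) are due to Shen~\cite{She26}. To our knowledge, the resolvent estimate outside~\eqref{Eq: old range} is new for exterior Lipschitz domains in all dimensions and for bounded ones if $n\geq4$. The $\H^\infty$-calculus and maximal regularity outside~\eqref{Eq: old range} appear to be new in all cases. By the counterexamples in~\cite{She26}, the range~\eqref{Eq: new range} is optimal for $n=3$, and its lower endpoint $3/2$ is optimal for $n\leq9$. We do not know whether the endpoints $2n/(n-3)$ for $n\geq4$ and $2n/(n+3)$ for $n\geq10$ are optimal. They come from the $\W^{1,s}$-theory of the stationary problem. We also do not assert that $\CD(A_p)\subset\W^{1,p}(\Omega)$ outside~\eqref{Eq: old range}.

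Finally, let $n=3$. A mild solution to the Navier--Stokes equations with no-slip condition and initial value $u_0\in\L^p_\sigma(\Omega)$ is a function $u\in\C([0,T_0);\L^p_\sigma(\Omega))$ with
\begin{align*}
u(t)=T(t)u_0-\int_0^tT(t-\tau)\BP\dv(u(\tau)\otimes u(\tau))\dd\tau\qquad(0<t<T_0),
\end{align*}
where $T(t)\BP\dv$ is extended by means of~\eqref{Eq: div}. The next theorem was proved in~\cite{TW} for $3\leq p\leq q<\min\{3+\varepsilon,4\}$.

\begin{theo}\label{Thm: NS}
Let $\Omega\subset\BR^3$ be an exterior or a bounded Lipschitz domain, $3\leq p<\infty$, and $u_0\in\L^p_\sigma(\Omega)$. There exist $T_0>0$ and a mild solution $u$ such that
\begin{align*}
\sup_{0<t<T_0}t^{\frac32(\frac1p-\frac1q)}\|u(t)\|_{\L^q(\Omega)}<\infty\qquad(p\leq q\leq\infty).
\end{align*}
If $p>3$, one can take $T_0=c\|u_0\|_{\L^p(\Omega)}^{-2p/(p-3)}$. If $p=3$ and $\|u_0\|_{\L^3(\Omega)}\leq c$, one can take $T_0=\infty$. Here $c>0$ depends only on $\Omega$ and $p$.
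\end{theo}

The proofs rest on an analysis of the difference between the solution to~\eqref{Eq: resolvent} and the solution on the whole space. Let $r=|\lambda|^{-1/2}$. If $r$ is small and $f$ is solenoidal, this difference is generated by divergence-free pieces supported in boundary balls of radius comparable to $r$. The effect of a piece at distance $R$ is small for two reasons. First, above the scale $r$, solutions to the homogeneous problem are close to gradients of harmonic functions with vanishing normal derivative, and thus inherit the De Giorgi--Nash estimate. This gives a factor $(r/R)^{n/2-1+2\gamma}$ for some $\gamma>0$. Second, the pieces live in a thin layer, which gives a factor $(r/R)^{1/2-\gamma}$. The sum of the exponents exceeds $(n-1)/2$, and this is what is needed to add up the pieces over the boundary. The resulting bounds can be integrated in $\lambda$, which gives the $\H^\infty$-calculus. Small values of $\lambda$ are handled by the energy estimate, without Fredholm theory.

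Several ideas come from earlier work. The pressure was controlled through a Neumann problem by Abe and Giga~\cite{AG}, and Geng and Shen~\cite{GS2} observed that such control is needed only above the scale $r$. Cut-offs corrected by Bogovski\u{\i}'s operator are used in~\cite{GHHSS,TW}, and~\cite{TW} gains decay in $\lambda$ from the boundedness of the Helmholtz projection in fractional Sobolev spaces. Potentials of solenoidal fields are used for interpolation in~\cite[App.~A]{She26}. Our iteration over scales is Campanato's, in the large-scale form of Avellaneda and Lin~\cite{AL}. Obtaining the $\H^\infty$-calculus by comparison with the whole space is familiar from the half-space~\cite{DeHP}.

Section~\ref{Sec: prelim} fixes notation and collects known results. Section~\ref{Sec: local} contains local estimates near the boundary, and Section~\ref{Sec: corrector} the estimates for the difference described above. The three theorems are proved in Section~\ref{Sec: proofs}.

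\section{Preliminaries}\label{Sec: prelim}
\noindent
We omit target spaces from the notation and write $\H^1=\W^{1,2}$. The products $u\cdot\varphi$ and $\nabla u:\nabla\varphi$ are bilinear, $(\nabla u)_{ik}=\pd_ku_i$, and the divergence of a matrix is taken along its rows. If a function is defined only on $\Omega$, its norm over a set $E$ is taken over $E\cap\Omega$.

\begin{defi}
A bounded Lipschitz domain is a bounded, open, connected set that near each boundary point is a rotated epigraph of a Lipschitz function. An exterior Lipschitz domain is a connected set that is the complement of the closure of a bounded Lipschitz domain.
\end{defi}

In~\cite{TW} an exterior domain may have additional bounded components. Since~\eqref{Eq: resolvent} decouples over the components, our results cover this case too.

\subsection{Lipschitz geometry and solenoidal fields}
From now on $\Omega$ is an exterior or a bounded Lipschitz domain, $d(x):=\dist(x,\pd\Omega)$, and $R_0:=1+\diam\pd\Omega$. Using boundary charts, fix $K\geq4$ and $0<r_0\leq1/K$ such that the following holds for $y\in\pd\Omega$ and $0<R\leq r_0$.
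\begin{enumerate}
\item[(G1)] In $B(y,KR)$ the set $\Omega$ is a rotated Lipschitz epigraph. Moreover, $\Omega\cap B(y,KR)\subset D\subset\Omega$, where $D$ belongs to a fixed finite family of bounded Lipschitz domains with connected boundary.
\item[(G2)] There is a Lipschitz cylinder $U=U(y,R)$, star-shaped with respect to a ball of radius $R/K$, with $\Omega\cap B(y,2R)\subset U\subset\Omega\cap B(y,KR)$. The Sobolev inequalities hold on $U$ with scale-invariant constants, and so does Poincar\'e's inequality for functions vanishing on $\pd\Omega\cap B(y,2R)$.
\item[(G3)] The set $\Omega\cap B(y,R)$ contains a ball of radius $R/K$ on which $d>R/K$. The surface measure of $\pd\Omega\cap B(y,R)$ is comparable to $R^{n-1}$, and $|B(y,R)\cap\{d<\rho\}|\leq C\rho R^{n-1}$.
\item[(G4)] If $z\in\H^1(\Omega)$ vanishes on $\pd\Omega\cap B(y,R)$ and $\rho\leq R/K$, then $\|z\|_{\L^2(B(y,R/2)\cap\{d\leq\rho\})}\leq C\rho\|\nabla z\|_{\L^2(B(y,R))}$.
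\end{enumerate}

By~\cite[Sec.~III.2 and~III.4]{G}, for $1<p<\infty$ the space $\L^p_\sigma(\Omega)$ consists of those $\L^p$-fields whose extension by zero is divergence-free in $\BR^n$, and
\begin{align*}
\CV:=\W^{1,2}_{0,\sigma}(\Omega)=\{u\in\H^1_0(\Omega)\mid\dv u=0\}.
\end{align*}
In particular, $\L^2_\sigma(\Omega)\cap\L^p(\Omega)$ is a dense subspace of $\L^p_\sigma(\Omega)$.

\begin{convention}
We fix $\theta\in(0,\pi)$, let $\lambda\in\Sigma_\theta$, and put $r:=|\lambda|^{-1/2}$. Constants may depend on $\Omega$, $\theta$, and the exponents, but not on $\lambda$, on points, on radii, or on the functions involved. We write
\begin{align*}
[u]_E^2:=\int_{E\cap\Omega}\big(|u|^2+r^2|\nabla u|^2\big),\qquad\fa(u,\varphi):=r^2\int_\Omega\big(\lambda u\cdot\varphi+\nabla u:\nabla\varphi\big).
\end{align*}
\end{convention}

The form $\fa$ is symmetric, $|\fa(u,\varphi)|\leq[u]_\Omega[\varphi]_\Omega$, and $|\fa(u,\overline u)|\geq c[u]_\Omega^2$. By the Lax--Milgram lemma, for each divergence-free $V\in\H^1(\Omega)$ there is a unique $\CP V\in V+\CV$ with $\fa(\CP V,\varphi)=0$ for all $\varphi\in\CV$. It depends only on the trace of $V$, and
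\begin{align}\label{Eq: energy}
[\CP V]_\Omega\leq C[V]_\Omega.
\end{align}

\subsection{Known results}
Let $\CB$ be Bogovski\u{\i}'s operator on $U=U(y,R)$. For $1<s<\infty$ it maps $\L^s(U)$ into $\W^{1,s}_0(U)$, and $\dv\CB g=g$ if $\int_Ug=0$. We extend $\CB g$ by zero. After a translation and a dilation, $\CB$ and its transpose $\CB^\top$ are restrictions of fixed pseudodifferential operators of order $-1$, see~\cite[Sec.~3]{CM}. Hence
\begin{align}\label{Eq: Bogovskii}
\begin{split}
R^{-1}\|\CB g\|_{\L^s(U)}+\|\nabla\CB g\|_{\L^s(U)}&\leq C\|g\|_{\L^s(U)},\\
R^{-1}\|\CB^\top z\|_{\L^2(U)}+\|\nabla\CB^\top z\|_{\L^2(U)}&\leq C\|z\|_{\L^2(U)}.
\end{split}
\end{align}

\begin{prop}\label{Prop: known}
Let $D$ be one of the domains in \textup{(G1)}, with Stokes operator $A_D$ and Helmholtz projection $\BP_D$ on $\L^2$.
\begin{enumerate}
\item There is $s_0\in(\frac{2n}{n-1},\frac{2n}{n-2})$ with the following property. If $2\leq s\leq s_0$, $u\in\W^{1,2}_{0,\sigma}(D)$, $G\in\L^s(D)$, and $\int_D\nabla u:\nabla\varphi=\int_DG:\nabla\varphi$ for all $\varphi\in\C^\infty_{c,\sigma}(D)$, then $\|\nabla u\|_{\L^s(D)}\leq C\|G\|_{\L^s(D)}$.
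\item For $0\leq\alpha<1/2$ the operator $\BP_D:\H^\alpha(D)\to\CD(A_D^{\alpha/2})$ is bounded.
\item There is $\varepsilon_0>0$ such that $\BP$ is bounded on $\L^p(\Omega)$ if $|1/p-1/2|<1/6+\varepsilon_0$.
\item There is $\gamma\in(0,1/8]$ with the following property. If $y\in\pd\Omega$, $0<\rho\leq R\leq r_0$, and $\phi\in\H^1(\Omega\cap B(y,R))$ satisfies $\int_\Omega\nabla\phi\cdot\nabla\psi=0$ for all $\psi\in\C_c^\infty(B(y,R))$, then
\begin{align*}
\|\nabla\phi\|_{\L^2(B(y,\rho))}\leq C(\rho/R)^{\frac n2-1+3\gamma}\|\nabla\phi\|_{\L^2(B(y,R))}.
\end{align*}
\end{enumerate}
\end{prop}

For (1) see~\cite{BS,MW} or~\cite[Lem.~2.2]{She26}. Statement~(2) is due to Mitrea and Monniaux~\cite{MM}, see also~\cite[Lem.~4.4]{TW}. For (3) see~\cite[Thm.~11.1]{FMM} and~\cite[Prop.~2.3]{TW}. Statement~(4) is the De Giorgi--Nash theorem~\cite[Thm.~8.24]{GT} combined with Caccioppoli's and Poincar\'e's inequalities, after flattening the boundary and reflecting evenly.

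We fix $s_0$ and $\gamma$. For $s\in\{2,s_0\}$ put $s^*:=ns/(n-s)$ if $s<n$ and $s^*:=\infty$ if $s>n$. Then
\begin{align}\label{Eq: s star}
s_0^*=\infty\quad\text{if }n=3,\qquad\frac{2n}{n-3}<s_0^*<\infty\quad\text{if }n\geq4.
\end{align}

\subsection{Estimates on the whole space and in the interior}
The kernel $\Gamma_\lambda$ of $(\lambda-\Delta)^{-1}$ on $\BR^n$ satisfies
\begin{align}\label{Eq: kernel}
|\nabla^k\Gamma_\lambda(x)|\leq C_k|x|^{2-n-k}\mathrm e^{-c|x|/r}\qquad(k\geq0).
\end{align}
Let $M$ be the uncentered Hardy--Littlewood maximal operator on $\BR^n$. If $1<s<\infty$, $g\in\L^s(\BR^n)$, and $B$ is a ball of radius $\kappa r$ with $\kappa\geq1$, then
\begin{align}\label{Eq: whole space local}
\sum_{k=0}^2r^{k-2-n/s}\|\nabla^k(\lambda-\Delta)^{-1}g\|_{\L^s(B)}\leq C_\kappa\inf_BM(|g|^s)^{1/s}.
\end{align}
Indeed, apply Mikhlin's theorem to the part of $g$ in $2B$ and~\eqref{Eq: kernel} to the remainder.

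\begin{lemm}\label{Lem: interior}
If $w=\CP V$ and $B(x,\rho)\subset\Omega$, then $|w(x)|\leq C\rho^{-n/2}\|w\|_{\L^2(B(x,\rho))}$.
\end{lemm}

\begin{proof}
The pressure associated with $w$ is harmonic, so that $Lw=0$ for $L:=\Delta(\Delta-\lambda)$. For $\rho\leq r$ the claim follows by scaling from interior elliptic regularity. Let $\rho\geq r$ and $x=0$. If $\Gamma_0$ is the Newtonian kernel, then $\Gamma:=\lambda^{-1}(\Gamma_0-\Gamma_\lambda)$ is a fundamental solution of $L$, and $|\nabla^k\Gamma(\xi)|\leq Cr^2|\xi|^{2-n-k}$. Take a standard cut-off $\eta\in\C_c^\infty(B(0,\rho))$ with $\eta=1$ on $B(0,\rho/2)$. Then $L(\eta\Gamma)=\delta_0+e$ with $|e|\leq C\rho^{-n}(1+r^2\rho^{-2})\leq C\rho^{-n}$, and $w(0)=-\int ew$.
\end{proof}

\section{Properties of the resolvent problem near the boundary}\label{Sec: local}
\noindent
Fix $y\in\pd\Omega$ and $0<R\leq r_0$, and let $D$ and $U$ be as in (G1) and (G2). Choose a real $\eta\in\C_c^\infty(B(y,2R))$ with $\eta=1$ on $B(y,R)$ and $|\nabla^k\eta|\leq CR^{-k}$ for $k\leq2$. If $z\in\H^1(U)$ is divergence-free and vanishes on $\pd\Omega\cap B(y,2R)$, then $\int_U\nabla\eta\cdot z=0$. Thus
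\begin{align*}
Zz:=\eta z-b(z),\qquad b(z):=\CB(\nabla\eta\cdot z),
\end{align*}
defines an element of $\W^{1,2}_{0,\sigma}(D)\subset\CV$ that vanishes outside $U$. For two such fields $z$ and $\varphi$, the terms containing $\eta$ without derivatives cancel, and we find
\begin{align}
\int_UZz\cdot\varphi-\int_Uz\cdot Z\varphi&=\int_Uh\cdot\varphi,\qquad h:=(\CB^\top z)\nabla\eta-b(z),\label{Eq: commutator 0}\\
\int_U\nabla Zz:\nabla\varphi-\int_U\nabla z:\nabla Z\varphi&=\fc(z,\varphi),\label{Eq: commutator 1}
\end{align}
where
\begin{align*}
\fc(z,\varphi):=\int_U\big(z\otimes\nabla\eta-\nabla b(z)\big):\nabla\varphi-\int_U\nabla z:\big(\varphi\otimes\nabla\eta-\nabla b(\varphi)\big).
\end{align*}
The essential point is that $h$ is as regular as a test function: by~\eqref{Eq: Bogovskii}, its extension by zero lies in $\H^1(D)$, and
\begin{align}\label{Eq: h}
\|h\|_{\L^2(D)}+R\|\nabla h\|_{\L^2(D)}\leq C\|z\|_{\L^2(U)}.
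\end{align}
Likewise, for $1<s<\infty$,
\begin{align}\label{Eq: c}
|\fc(z,\varphi)|\leq CR^{-1}\big(\|z\|_{\L^s(U)}\|\nabla\varphi\|_{\L^{s'}(U)}+\|\nabla z\|_{\L^2(U)}\|\varphi\|_{\L^2(U)}\big).
\end{align}

\subsection{Higher integrability}
The following lemma is the only source of the restriction $p<s_0^*$. Abbreviate $\|g\|_{q;R}:=R^{-n/q}\|g\|_{\L^q(\Omega\cap B(y,R))}$.

\begin{lemm}\label{Lem: integrability}
Let $s\in\{2,s_0\}$, $f\in\L^2(\Omega)$, and $G\in\L^2(\Omega)\cap\L^s(\Omega)$. If $u\in\CV$ satisfies $r^{-2}\fa(u,\varphi)=\int_\Omega(f\cdot\varphi-G:\nabla\varphi)$ for all $\varphi\in\CV$, then
\begin{align*}
\|u\|_{s^*;R}\leq C\big((1+R^2|\lambda|)\|u\|_{2;KR}+R\|\nabla u\|_{2;KR}+R^2\|f\|_{2;KR}+R\|G\|_{s;KR}\big).
\end{align*}
\end{lemm}

\begin{proof}
Denote the sum in parentheses by $Q$ and let $\varphi\in\C^\infty_{c,\sigma}(D)$. By~\eqref{Eq: commutator 1},
\begin{align*}
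\int_D\nabla Zu:\nabla\varphi=\int_U(f-\lambda u)\cdot Z\varphi-\int_UG:\nabla Z\varphi+\fc(u,\varphi).
\end{align*}
Since $2\leq s<2^*$, (G2) and~\eqref{Eq: Bogovskii} give $\|u\|_{\L^s(U)}\leq CR^{n/s}Q$ as well as $\|\nabla Z\varphi\|_{\L^{s'}(U)}\leq C\|\nabla\varphi\|_{\L^{s'}(U)}$ and
\begin{align*}
\|Z\varphi\|_{\L^2(U)}\leq C\|\varphi\|_{\L^2(U)}\leq CR^{1-n/2+n/s}\|\nabla\varphi\|_{\L^{s'}(U)}.
\end{align*}
With~\eqref{Eq: c} we infer $|\int_D\nabla Zu:\nabla\varphi|\leq CR^{n/s-1}Q\|\nabla\varphi\|_{\L^{s'}(D)}$. The Hahn--Banach theorem and Proposition~\ref{Prop: known}~(1) yield $\|\nabla Zu\|_{\L^s}\leq CR^{n/s-1}Q$. By~\eqref{Eq: Bogovskii}, $\nabla b(u)$ obeys the same bound. Now apply Sobolev's inequality to $\eta u=Zu+b(u)\in\W^{1,s}_0(U)$.
\end{proof}

\subsection{Decay above the scale $r$}
We call a divergence-free field $z\in\H^1(\Omega)$ a \emph{null solution in the ball $B$} if its trace vanishes on $\pd\Omega\cap B$ and $\fa(z,\varphi)=0$ for all $\varphi\in\CV$ that vanish outside $B$.

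\begin{lemm}\label{Lem: approximation}
Let $r\leq R\leq r_0$, let $0<\rho\leq R$, and let $z$ be a null solution in $B(y,KR)$. Then
\begin{align}
r\|\nabla z\|_{\L^2(B(y,R))}&\leq C(r/R)^{\frac12-\gamma}[z]_{B(y,KR)},\label{Eq: small gradient}\\
[z]_{B(y,\rho)}&\leq C\big((\rho/R)^{\frac n2-1+3\gamma}+(r/R)^{\frac12-\gamma}\big)[z]_{B(y,KR)}.\label{Eq: one step}
\end{align}
\end{lemm}

\begin{proof}
Put $\alpha:=1/2-\gamma$. For $\varphi\in\W^{1,2}_{0,\sigma}(D)$ we have $\fa(z,Z\varphi)=0$, so that~\eqref{Eq: commutator 0} and~\eqref{Eq: commutator 1} give
\begin{align*}
\fa(Zz,\varphi)=r^2\lambda\int_Dh\cdot\varphi+r^2\fc(z,\varphi).
\end{align*}
Let $z_1:=\lambda(\lambda+A_D)^{-1}\BP_Dh$. Then $\fa(Zz-z_1,\varphi)=r^2\fc(z,\varphi)$, and coercivity and~\eqref{Eq: c} with $s=2$ imply $[Zz-z_1]_D\leq C(r/R)[z]_U$. The spectral theorem, Proposition~\ref{Prop: known}~(2), and~\eqref{Eq: h} show that
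\begin{align*}
\|z_1-\BP_Dh\|_{\L^2(D)}+r\|\nabla z_1\|_{\L^2(D)}&\leq Cr^\alpha\|A_D^{\alpha/2}\BP_Dh\|_{\L^2(D)}\\
&\leq Cr^\alpha\|h\|_{\L^2(D)}^{1-\alpha}\|h\|_{\H^1(D)}^\alpha\leq C(r/R)^\alpha[z]_U.
\end{align*}
On $\Omega\cap B(y,R)$ we have $z=Zz+b(z)$. As $r\|\nabla b(z)\|_{\L^2}\leq C(r/R)[z]_U$, this proves~\eqref{Eq: small gradient}.

Next, write $\BP_Dh=h+\nabla\phi$ with $\phi\in\H^1(D)$. Then $\|\nabla\phi\|_{\L^2(D)}\leq C[z]_U$. On $\Omega\cap B(y,R)$ we have $h=-b(z)$ and hence $z-\nabla\phi=Zz-\BP_Dh$. Therefore
\begin{align}\label{Eq: close to gradient}
\|z-\nabla\phi\|_{\L^2(B(y,R))}\leq C(r/R)^\alpha[z]_U.
\end{align}
For $\psi\in\C_c^\infty(B(y,R))$,
\begin{align*}
\int_D\nabla\phi\cdot\nabla\psi=-\int_Dh\cdot\nabla\psi=\int_Ub(z)\cdot\nabla\psi=-\int_U(\nabla\eta\cdot z)\psi=0.
\end{align*}
Thus Proposition~\ref{Prop: known}~(4) applies to $\phi$. Together with~\eqref{Eq: small gradient} and~\eqref{Eq: close to gradient} it gives~\eqref{Eq: one step}.
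\end{proof}

\begin{prop}\label{Prop: Morrey}
Let $y\in\pd\Omega$ and $r\leq\rho\leq R\leq R_0$. If $z$ is a null solution in $B(y,R)$, then
\begin{align*}
[z]_{B(y,\rho)}\leq C(\rho/R)^{\frac n2-1+2\gamma}[z]_{B(y,R)}.
\end{align*}
\end{prop}

\begin{proof}
Since $R_0/r_0$ is a constant, we may assume $R\leq r_0$. Let $\mu:=n/2-1+2\gamma$ and let $C$ be the constant in~\eqref{Eq: one step}. Choose $\tau\in(0,1/K)$ with $C(K\tau)^{\mu+\gamma}\leq\tau^\mu/2$, and then $L\geq K$ with $C(K/L)^{1/2-\gamma}\leq\tau^\mu/2$. For $Lr\leq R'\leq R$, estimate~\eqref{Eq: one step} with the radii $\tau R'$ and $R'/K$ gives
\begin{align*}
[z]_{B(y,\tau R')}\leq\tau^\mu[z]_{B(y,R')}.
\end{align*}
If $R<L\rho$, the claim is trivial. Otherwise let $k$ be the largest integer with $\tau^kR\geq L\rho$. Iteration yields $[z]_{B(y,\rho)}\leq\tau^{k\mu}[z]_{B(y,R)}$, and $\tau^k<L\rho/(\tau R)$.
\end{proof}

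By duality, \eqref{Eq: small gradient} shows that data in a thin layer have a small effect at a distance.

\begin{prop}\label{Prop: layer}
Let $V\in\H^1(\Omega)$ be divergence-free and vanish outside a closed set $S\subset\{d\leq Kr\}$. If $0<R\leq R_0$ and $E\subset\Omega$ is measurable with $\dist(E,S)\geq R$, then
\begin{align*}
[\CP V]_E\leq C(r/R)^{\frac12-\gamma}[V]_\Omega.
\end{align*}
\end{prop}

\begin{proof}
Put $R':=\min\{R/(2K),r_0\}$, which is comparable to $R$. By~\eqref{Eq: energy} we may assume $R'\geq K^2r$. Let $w:=\CP V$ and let $z\in\CV$ solve
\begin{align*}
\fa(z,\varphi)=\int_E\big(\overline w\cdot\varphi+r^2\nabla\overline w:\nabla\varphi\big)\qquad(\varphi\in\CV).
\end{align*}
Then $[z]_\Omega\leq C[w]_E$. Taking $\varphi=w-V$ and using $\fa(z,w)=0$, we obtain
\begin{align}\label{Eq: duality}
[w]_E^2=-\fa(z,V)\leq[z]_S[V]_\Omega.
\end{align}
Choose a maximal $R'/8$-separated subset of $\pd\Omega$, and keep those points $x_i$ for which $B(x_i,R'/2)$ meets $S$. These balls cover $S$, because $Kr\leq R'/4$. The balls $B(x_i,KR')$ have bounded overlap and do not meet $E$, so $z$ is a null solution in each of them. By (G4) and~\eqref{Eq: small gradient},
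\begin{align*}
[z]_S^2\leq C\sum_ir^2\|\nabla z\|_{\L^2(B(x_i,R'))}^2\leq C(r/R)^{1-2\gamma}[z]_\Omega^2.
\end{align*}
Inserting this into~\eqref{Eq: duality} completes the proof.
\end{proof}

\section{Estimates for the boundary corrector}\label{Sec: corrector}
\noindent
To obtain~\eqref{Eq: LpLq} and~\eqref{Eq: div} at the same time, we allow for two kinds of data.

\begin{convention}\label{Conv: data}
Let $s\in\{2,s_0\}$. Let $f\in\L^2_\sigma(\Omega)$ be extended by zero, and let $F\in\L^2(\BR^n)\cap\L^s(\BR^n)$ be a skew-symmetric matrix field. Let $2<p\leq q\leq\infty$ satisfy:
\begin{enumerate}
\item $\nu:=n(1/p-1/q)<1$;
\item $q<s^*$ or $q=s^*=\infty$;
\item $F=0$ or $s<p<\infty$;
\item $N:=\|f\|_{\L^p(\Omega)}+\|F\|_{\L^p(\BR^n)}<\infty$.
\end{enumerate}
\end{convention}

Let $u\in\CV$ solve $r^{-2}\fa(u,\varphi)=\int_\Omega(f\cdot\varphi-rF:\nabla\varphi)$ for all $\varphi\in\CV$. On $\BR^n$ define
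\begin{align*}
v:=v_1+v_2,\qquad v_1:=(\lambda-\Delta)^{-1}f,\qquad v_2:=r\dv(\lambda-\Delta)^{-1}F.
\end{align*}
Both $v_1$ and $v_2$ are divergence-free and belong to $\H^1(\BR^n)$. Hence $u=v-\CP v$, that is,
\begin{align}\label{Eq: corrector}
\lambda u=\lambda v-w\quad\text{in }\Omega,\qquad w:=\CP(\lambda v).
\end{align}
We call $w$ the boundary corrector. The function
\begin{align*}
\CM:=M(|f|^2)^{1/2}+M(|F|^s)^{1/s}
\end{align*}
satisfies $\|\CM\|_{\L^p(\BR^n)}\leq CN$ by the maximal theorem. Put $r_1:=r_0/(32K)$.

\subsection{Large values of $\lambda$}
Throughout this subsection $r\leq r_1$. We first decompose the boundary values of $v$. The matrix field
\begin{align*}
W:=\lambda^{-1}\big(\nabla v_1-(\nabla v_1)^\top\big)+r(\lambda-\Delta)^{-1}F\in\H^1(\BR^n)
\end{align*}
is skew-symmetric. Since $\dv v_1=0$ and $\Delta v_1=\lambda v_1-f$, it satisfies
\begin{align}\label{Eq: potential}
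\lambda v=f+\lambda\dv W.
\end{align}
If $B$ is a ball of radius $\kappa r$ with $\kappa\geq1$, then~\eqref{Eq: whole space local} and the embeddings $\H^2(B)\subset\W^{1,s}(B)\subset\L^{s^*}(B)$ imply
\begin{align}\label{Eq: local data}
r^{-n/2}\big([\lambda v]_B+r^{-1}[\lambda W]_B\big)+r^{-n/s^*}\|\lambda v\|_{\L^{s^*}(B)}\leq C_\kappa\inf_B\CM.
\end{align}
The quantities $r^{-n/2}\|f\|_{\L^2(B)}$ and $r^{-n/s}\|F\|_{\L^s(B)}$ obey the same bound by the definition of $\CM$.

Let $\{y_j\}$ be a maximal $r$-separated subset of $\pd\Omega$. Choose $\chi_j\in\C_c^\infty(B(y_j,2r))$ with $|\nabla^k\chi_j|\leq Cr^{-k}$ for $k\leq2$ and $\sum_j\chi_j=1$ near $\pd\Omega$. Put $a_j:=\inf_{B(y_j,r)}\CM$.

\begin{lemm}\label{Lem: decomposition}
There are divergence-free fields $V_j\in\H^1(\Omega)$, vanishing outside $B(y_j,Kr)$, such that $[V_j]_\Omega\leq Cr^{n/2}a_j$ and $w=\sum_j\CP V_j$.
\end{lemm}

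\begin{proof}
Let $\CB_j$ be Bogovski\u{\i}'s operator on $U(y_j,r)$. As $f\in\L^2_\sigma(\Omega)$, the function $\nabla\chi_j\cdot f$ has mean zero on this set. Define
\begin{align*}
V_j:=\lambda(\chi_jv+W\nabla\chi_j)-\CB_j(\nabla\chi_j\cdot f).
\end{align*}
By~\eqref{Eq: potential}, the first term equals $\chi_jf+\lambda\dv(\chi_jW)$. Since $W$ is skew-symmetric, its divergence is $\nabla\chi_j\cdot f$. Thus $\dv V_j=0$. The bound for $V_j$ follows from~\eqref{Eq: Bogovskii} and~\eqref{Eq: local data}. Finally, $\sum_j\nabla\chi_j=0$ near $\pd\Omega$, so that $\sum_jV_j$ and $\lambda v$ have the same trace.
\end{proof}

For $y\in\pd\Omega$ define
\begin{align*}
m(y):=\sup_{R\geq r}\Big(\Big(\frac rR\Big)^{n-1}\sum_{|y_j-y|\leq R}a_j^2\Big)^{1/2}.
\end{align*}
By (G3), $m^2$ is dominated by the Hardy--Littlewood maximal function on $\pd\Omega$ of $\sum_ja_j^2\mathbf 1_{B(y_j,r/2)}$. The balls $B(y_j,r/2)$ are disjoint and $q>2$, so that
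\begin{align}\label{Eq: m}
\|m\|_{\L^q(\pd\Omega)}\leq Cr^{(n-1)/q}\|(a_j)\|_{\ell^q}.
\end{align}
The next lemma is the key estimate.

\begin{lemm}\label{Lem: key}
Let $y\in\pd\Omega$ and $r\leq\rho\leq r_0$. Then
\begin{align}
[w]_{B(y,\rho)}&\leq C\rho^{n/2}(r/\rho)^{1/2}m(y),\label{Eq: key 1}\\
[w]_{B(y,\rho)\cap\{d>\rho/8\}}&\leq C\rho^{n/2}(r/\rho)^{1-\gamma}m(y).\label{Eq: key 2}
\end{align}
\end{lemm}

\begin{proof}
For $\rho<16Kr$ both estimates follow from~\eqref{Eq: key 1} with $\rho=16Kr$. So let $\rho\geq16Kr$, and put $\rho_k:=2^{k+1}\rho$. Let $V^0$ be the sum of the $V_j$ with $|y_j-y|\leq2\rho_0$. For $k\geq1$ let $V^k$ be the sum of those with $\rho_k<|y_j-y|\leq2\rho_k$. The supports of the $V_j$ have bounded overlap, and hence
\begin{align}\label{Eq: Vk}
[V^k]_\Omega\leq Cr^{n/2}(\rho_k/r)^{(n-1)/2}m(y)=C\rho_k^{n/2}(r/\rho_k)^{1/2}m(y)\qquad(k\geq0).
\end{align}
Therefore $\CP V^0$ satisfies~\eqref{Eq: key 1} by~\eqref{Eq: energy}. It satisfies~\eqref{Eq: key 2} by Proposition~\ref{Prop: layer}, since $\{d>\rho/8\}$ has distance at least $\rho/16$ from $\{d\leq Kr\}$.

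Now let $k\geq1$ and $V^k\neq0$, so that $\rho_k\leq R_0$. As $V^k$ vanishes in $B(y,\rho_k/2)$, the field $\CP V^k$ is a null solution in this ball. Proposition~\ref{Prop: Morrey}, Proposition~\ref{Prop: layer}, and~\eqref{Eq: Vk} give, in this order,
\begin{align*}
[\CP V^k]_{B(y,\rho)}&\leq C(\rho/\rho_k)^{\frac n2-1+2\gamma}[\CP V^k]_{B(y,\rho_k/4)}\\
&\leq C(\rho/\rho_k)^{\frac n2-1+2\gamma}(r/\rho_k)^{\frac12-\gamma}\rho_k^{n/2}(r/\rho_k)^{1/2}m(y)\\
&=C\rho^{n/2}(r/\rho)^{1-\gamma}(\rho/\rho_k)^\gamma m(y).
\end{align*}
Summation over $k$ proves both estimates.
\end{proof}

Let $k_0$ be the integer with $r_0/8<2^{k_0}\leq r_0/4$. Decompose $\Omega$ into the sets
\begin{align*}
\Omega_k:=\{x\in\Omega\mid2^k\leq d(x)<2^{k+1}\}\quad(k<k_0),\qquad\Omega_{k_0}:=\{x\in\Omega\mid d(x)\geq2^{k_0}\},
\end{align*}
and put $\beta(r):=\|\CM\|_{\L^p(\Omega\cap\{r/(2K)<d<r\})}$.

\begin{prop}\label{Prop: large}
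Assume Convention~\ref{Conv: data} and $r\leq r_1$. There is $\delta\geq0$, with $\delta>0$ if $q<\infty$, such that
\begin{align}\label{Eq: strips}
\|w\|_{\L^q(\Omega_k)}\leq C\min\{2^k/r,r/2^k\}^\delta\,r^{-\nu}\beta(r)\qquad(k\leq k_0).
\end{align}
In particular, $\|w\|_{\L^q(\Omega)}\leq Cr^{-\nu}N$.
\end{prop}

\begin{proof}
By (G3), each of the disjoint balls $B(y_j,r/2)$ contains a ball of radius $r/(2K)$ that lies in $\Omega\cap\{r/(2K)<d<r\}$. Thus $r^{n/p}\|(a_j)\|_{\ell^p}\leq C\beta(r)$. With~\eqref{Eq: m} and $\ell^p\subset\ell^q$ we obtain
\begin{align}\label{Eq: beta}
r^{1/q}\|m\|_{\L^q(\pd\Omega)}\leq Cr^{n/q}\|(a_j)\|_{\ell^q}\leq Cr^{-\nu}\beta(r).
\end{align}

\emph{Case 1: $2^k\leq r$.} Let $y\in\pd\Omega$. Some $y_j$ has distance at most $r$ from $y$, so that $\inf_{B(y,4r)}\CM\leq a_j\leq m(y)$. Apply Lemma~\ref{Lem: integrability} to $\lambda u=\lambda v-w$ with $R=4r$. Estimating the right-hand side by~\eqref{Eq: local data} and by~\eqref{Eq: key 1} with $\rho=4Kr$, and using~\eqref{Eq: local data} once more for $\lambda v$, we find
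\begin{align*}
\|w\|_{\L^{s^*}(B(y,4r))}\leq Cr^{n/s^*}m(y).
\end{align*}
H\"older's inequality and (G3) give
\begin{align*}
\|w\|_{\L^q(\Omega_k\cap B(y,4r))}\leq C(2^k/r)^{1/q-1/s^*}r^{n/q}m(y).
\end{align*}
Each $x\in\Omega_k$ lies in $B(y,4r)$ for a set of $y\in\pd\Omega$ of measure at least $cr^{n-1}$. Taking the $\L^q(\pd\Omega)$-norm in $y$ therefore yields
\begin{align*}
\|w\|_{\L^q(\Omega_k)}\leq C(2^k/r)^{1/q-1/s^*}r^{1/q}\|m\|_{\L^q(\pd\Omega)}.
\end{align*}

\emph{Case 2: $r<2^k<2^{k_0}$.} Let $x\in\Omega_k$ and $y\in\pd\Omega$ with $|x-y|\leq2d(x)$. For $\rho:=4d(x)$ the ball $B(x,d(x)/2)$ is contained in $B(y,\rho)\cap\{d>\rho/8\}$. Lemma~\ref{Lem: interior} and~\eqref{Eq: key 2} give
\begin{align*}
|w(x)|\leq C(r/2^k)^{1-\gamma}m(y).
\end{align*}
For fixed $x$ the admissible $y$ fill a set of measure at least $c2^{k(n-1)}$. For fixed $y$ the admissible $x$ fill a set of measure at most $C2^{kn}$. By Fubini's theorem,
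\begin{align*}
\|w\|_{\L^q(\Omega_k)}\leq C(r/2^k)^{1-\gamma-1/q}r^{1/q}\|m\|_{\L^q(\pd\Omega)}.
\end{align*}

\emph{Case 3: $k=k_0$.} The set $E:=\Omega\cap\{d>2^{k_0-1}\}$ has distance at least $2^{k_0-2}$ from $\{d\leq Kr\}$. There are at most $Cr^{1-n}$ points $y_j$. Lemma~\ref{Lem: interior}, Proposition~\ref{Prop: layer}, and H\"older's inequality give
\begin{align*}
\|w\|_{\L^q(\Omega_{k_0})}\leq C\|w\|_{\L^2(E)}\leq Cr^{\frac12-\gamma}r^{n/2}\|(a_j)\|_{\ell^2}\leq Cr^{1-\gamma-1/q}r^{n/q}\|(a_j)\|_{\ell^q}.
\end{align*}

In view of~\eqref{Eq: beta}, this proves~\eqref{Eq: strips} with $\delta:=\min\{1/q-1/s^*,1-\gamma-1/q\}$. The last assertion follows by taking the $\ell^q$-norm in $k$.
\end{proof}

\subsection{Small values of $\lambda$}
By~\eqref{Eq: kernel}, Young's inequality, and Mikhlin's theorem, we have for all $r>0$
\begin{align}\label{Eq: whole space global}
\|\nabla v\|_{\L^p(\BR^n)}\leq CrN,\qquad\|v\|_{\L^{\tilde q}(\BR^n)}\leq Cr^{2-\tau}N\quad\text{if }\tau:=n\Big(\frac1p-\frac1{\tilde q}\Big)\in[0,1).
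\end{align}

\begin{prop}\label{Prop: small}
Assume Convention~\ref{Conv: data} and $r\geq r_1$. Then $\|w\|_{\L^q(\Omega)}\leq Cr^{-\nu}N$. If $p=q<\infty$, there is $\delta>0$ such that $\|w\|_{\L^p(\Omega)}\leq Cr^{-\delta}N$.
\end{prop}

\begin{proof}
Fix a ball $B_0$ containing $\{x\in\BR^n\mid d(x)\leq1\}$, and put
\begin{align*}
\Lambda:=\|v\|_{\H^1(2B_0)}+\|v\|_{\L^q(2B_0)}+\|f\|_{\L^2(2B_0)}+r\|F\|_{\L^s(2B_0)}.
\end{align*}
Since $r\geq r_1$, estimate~\eqref{Eq: whole space global} and H\"older's inequality imply
\begin{align}\label{Eq: Lambda}
\Lambda\leq Cr^{2-\tau}N\qquad\text{whenever }\nu\leq\tau\leq n/p\text{ and }\tau<1.
\end{align}
Choose $\chi\in\C_c^\infty(2B_0)$ with $\chi=1$ on $B_0$. Let $\CB_0$ be a Bogovski\u{\i} operator on the annulus $2B_0\setminus\overline{B_0}$, see~\cite[Sec.~III.3]{G}. Then $V:=\chi v-\CB_0(\nabla\chi\cdot v)$ is divergence-free, agrees with $v$ on $B_0$, and satisfies $\|V\|_{\H^1(\BR^n)}\leq C\Lambda$. For $z:=\CP v=\CP V$, estimate~\eqref{Eq: energy} and Sobolev's inequality for $z-V\in\H^1_0(\Omega)$ give
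\begin{align*}
r^{-1}\|z\|_{\L^2(\Omega)}+\|\nabla z\|_{\L^2(\Omega)}+\|z\|_{\L^{2^*}(\Omega)}\leq C\Lambda.
\end{align*}
We claim that
\begin{align}\label{Eq: z}
\|z\|_{\L^q(\Omega)}\leq Cr^\vartheta\Lambda,\qquad\vartheta:=\max\{0,1-n/2+n/q\}.
\end{align}
For $q\leq2^*$ this is H\"older's inequality. Let $q>2^*$. By Lemma~\ref{Lem: interior}, $|z|\leq C\|z\|_{\L^{2^*}(\Omega)}$ on $\{d\geq r_0/2\}$, which gives the claim on this set. The set $\{d<r_0/2\}$ is covered by finitely many balls $B(y,r_0)$ with $y\in\pd\Omega$. There we apply Lemma~\ref{Lem: integrability} with $R=r_0$ to $u=v-z$, noting that $\|u\|_{\H^1(\Omega\cap B_0)}\leq C\Lambda$. This proves~\eqref{Eq: z}.

From~\eqref{Eq: Lambda} and~\eqref{Eq: z} we get $\|w\|_{\L^q(\Omega)}\leq Cr^{\vartheta-\tau}N$. The choice
\begin{align*}
\tau:=\vartheta+\nu=\max\{\nu,1-n/2+n/p\}
\end{align*}
is allowed in~\eqref{Eq: Lambda} because $p>2$ and $n\geq3$. It gives the first assertion. If $p=q<\infty$, then $\vartheta<\min\{1,n/p\}$, and any $\tau$ strictly between these two numbers gives the second.
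\end{proof}

\section{The Stokes operator in exterior Lipschitz domains}\label{Sec: proofs}
\noindent
By~\eqref{Eq: s star} we can fix $\varepsilon\in(0,\min\{\varepsilon_0,1/6\})$ such that every $p\geq2$ subject to~\eqref{Eq: new range} satisfies $p<s_0^*$ or $p=s_0^*=\infty$. If $p<2$ is subject to~\eqref{Eq: new range}, then so is $p'$, and $\BP$ is bounded on $\L^{p'}(\Omega)$ by Proposition~\ref{Prop: known}~(3). Note that $\varepsilon$ does not depend on $\theta$. The proof of Theorems~\ref{Thm: main} and~\ref{Thm: MR} consists of five steps.

\subsection*{Step 1: Resolvent estimates for $p>2$}
Under Convention~\ref{Conv: data}, the identity~\eqref{Eq: corrector}, estimate~\eqref{Eq: whole space global}, and Propositions~\ref{Prop: large} and~\ref{Prop: small} show that
\begin{align}\label{Eq: master}
|\lambda|\|u\|_{\L^q(\Omega)}\leq Cr^{-\nu}N\qquad(\lambda\in\Sigma_\theta).
\end{align}
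Take $F=0$ and $s=s_0$. For $2<p\leq q$ subject to~\eqref{Eq: new range} with $n(1/p-1/q)<1$ we obtain
\begin{align}\label{Eq: resolvent estimate}
\|(\lambda+A_2)^{-1}f\|_{\L^q(\Omega)}\leq C|\lambda|^{-1+\frac n2(\frac1p-\frac1q)}\|f\|_{\L^p(\Omega)}\qquad(f\in\L^2_\sigma(\Omega)\cap\L^p(\Omega)).
\end{align}
The case $n=3$, $p=q=\infty$ is Theorem~\ref{Thm: main}~(4).

Next, let $2<p<\infty$ satisfy~\eqref{Eq: new range} and let $G\in\C_c^\infty(\Omega;\BC^{n\times n})$. The field
\begin{align*}
F_{ik}:=\sum_l\Delta^{-1}(\pd_k\pd_lG_{il}-\pd_i\pd_lG_{kl})
\end{align*}
is skew-symmetric, belongs to all $\L^s(\BR^n)$ with $1<s<\infty$, and satisfies $\|F\|_{\L^p}\leq C\|G\|_{\L^p}$. As $\dv F-\dv G$ is a gradient, we have $\int_\Omega F:\nabla\varphi=\int_\Omega G:\nabla\varphi$ for $\varphi\in\CV$. Hence the solution with data $f=0$ and $F$ is $u=r(\lambda+A_2)^{-1}\BP\dv G$. Apply~\eqref{Eq: master} with $q=p$, choosing $s=2$ if $p<2^*$ and $s=s_0$ otherwise. This gives
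\begin{align}\label{Eq: resolvent div}
\|(\lambda+A_2)^{-1}\BP\dv G\|_{\L^p(\Omega)}\leq C|\lambda|^{-1/2}\|G\|_{\L^p(\Omega)}.
\end{align}
For $p=2$, \eqref{Eq: resolvent div} follows from the coercivity of $\fa$.

\subsection*{Step 2: The $\H^\infty$-estimate for $p>2$}
Let $2<p<\infty$ satisfy~\eqref{Eq: new range}, and let $f\in\L^2_\sigma(\Omega)\cap\L^p(\Omega)$. Let $\omega\in(0,\pi)$, and let $\psi$ be holomorphic on $\Sigma_\omega$ with $|\psi|\leq1$ and with polynomial decay at $0$ and $\infty$. Fix $\theta'\in(\pi-\omega,\pi)$ and $\theta\in(\theta',\pi)$. Write $w_\lambda$ for the corrector with data $f$ and $F=0$. By~\eqref{Eq: corrector}, with the appropriate orientation of the contour,
\begin{align*}
\psi(A_2)f=\big(\psi(-\Delta)f\big)\big|_\Omega-\frac1{2\pi\mathrm i}\int_{\pd\Sigma_{\theta'}}\psi(-\lambda)w_\lambda\frac{\mathrm d\lambda}\lambda.
\end{align*}
The first term is bounded in $\L^p$ by $C\|f\|_{\L^p}$ due to Mikhlin's theorem. By Proposition~\ref{Prop: small}, the part of the integral with $r\geq r_1$ is bounded by $C\|f\|_{\L^p}\int_{r_1}^\infty r^{-\delta-1}\dd r$.

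Let $I$ be the remaining part and put $\kappa_k(r):=\min\{2^k/r,r/2^k\}^\delta$, with $\delta>0$ from Proposition~\ref{Prop: large}. Both $\int_0^\infty\kappa_k(r)\dd r/r$ and $\sum_k\kappa_k(r)$ are bounded by a constant. Thus~\eqref{Eq: strips}, H\"older's inequality, and Fubini's theorem yield
\begin{align*}
\|I\|_{\L^p(\Omega)}^p&\leq C\sum_{k\leq k_0}\Big(\int_0^{r_1}\kappa_k(r)\beta(r)\frac{\mathrm dr}r\Big)^p\leq C\int_0^{r_1}\beta(r)^p\frac{\mathrm dr}r\\
&\leq C\int_\Omega\CM(x)^p\int_{d(x)}^{2Kd(x)}\frac{\mathrm dr}r\dd x\leq C\|f\|_{\L^p(\Omega)}^p.
\end{align*}
Altogether,
\begin{align}\label{Eq: H infinity}
\|\psi(A_2)f\|_{\L^p(\Omega)}\leq C\|f\|_{\L^p(\Omega)}.
\end{align}

\subsection*{Step 3: The case $p\leq2$}
For $p=2$, both~\eqref{Eq: H infinity} and~\eqref{Eq: resolvent estimate} with $q=p$ follow from the spectral theorem. Let $p<2$ satisfy~\eqref{Eq: new range}, and let $S$ be either $\lambda(\lambda+A_2)^{-1}$ or $\psi(A_2)$. Since $A_2$ is real and self-adjoint, $S$ is symmetric for the bilinear pairing. For $f\in\L^2_\sigma(\Omega)\cap\L^p(\Omega)$ and $g\in\C_c^\infty(\Omega)$, Steps~1 and~2 give
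\begin{align*}
\Big|\int_\Omega Sf\cdot g\Big|=\Big|\int_\Omega f\cdot S\BP g\Big|\leq C\|f\|_{\L^p(\Omega)}\|\BP g\|_{\L^{p'}(\Omega)}\leq C\|f\|_{\L^p(\Omega)}\|g\|_{\L^{p'}(\Omega)}.
\end{align*}
Hence~\eqref{Eq: H infinity} and~\eqref{Eq: resolvent estimate} with $q=p$ hold for all $p<\infty$ subject to~\eqref{Eq: new range}.

\subsection*{Step 4: Identification of $A_p$}
Let $p<\infty$ satisfy~\eqref{Eq: new range} and put $X:=\L^2_\sigma(\Omega)\cap\L^p(\Omega)$. The operators $(\lambda+A_2)^{-1}$ leave $X$ invariant. They extend by density to a pseudo-resolvent $J(\lambda)$ on $\L^p_\sigma(\Omega)$ with $\|\lambda J(\lambda)\|\leq C$ on $\Sigma_\theta$. For $f\in\C^\infty_{c,\sigma}(\Omega)$ we have $f-\lambda J(\lambda)f=-J(\lambda)\Delta f$. Thus $\lambda J(\lambda)$ converges strongly to the identity as $\lambda\to+\infty$.

It follows that $J(\lambda)$ is injective with dense range, so that $J(\lambda)=(\lambda+\widetilde A)^{-1}$ for a closed, densely defined operator $\widetilde A$. The space $J(1)X$ is a core for $\widetilde A$, and it is precisely the domain of the part of $A_2$ in $\L^p_\sigma(\Omega)$. Therefore $\widetilde A=A_p$. As $\theta$ was arbitrary, $A_p$ is sectorial of angle zero. The semigroup $T(t)$ generated by $-A_p$ agrees with $\mathrm e^{-tA_2}$ on $X$.

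\subsection*{Step 5: Proof of Theorems~\ref{Thm: main} and~\ref{Thm: MR}}
Represent $T(t)$ by the Cauchy integral over the boundary of $\Sigma_{3\pi/4}\setminus B(0,1/t)$. Then~\eqref{Eq: resolvent estimate} gives~\eqref{Eq: LpLq} for $p>2$ and $n(1/p-1/q)<1$. The semigroup law removes the second restriction.

For $p=2$ and $q\leq2^*$, \eqref{Eq: LpLq} follows from Sobolev's and H\"older's inequalities and from $\|\nabla T(t)f\|_{\L^2}\leq Ct^{-1/2}\|f\|_{\L^2}$. Larger $q$ are reached by the semigroup law. For $p<2$, the $\L^p$-$\L^2$-estimate is dual to the $\L^2$-$\L^{p'}$-estimate. It implies~\eqref{Eq: LpLq} for $q\leq2$ by H\"older's inequality and the boundedness of $T(t)$ on $\L^p_\sigma(\Omega)$, and for $q>2$ by the semigroup law.

In the same way, the Cauchy integral and~\eqref{Eq: resolvent div} give~\eqref{Eq: div} for $q=p$. Composition with~\eqref{Eq: LpLq} gives the general case. Estimate~\eqref{Eq: grad} follows from the identity $\int_\Omega\nabla T(t)\BP g:G=-\int_\Omega g\cdot T(t)\BP\dv G$.

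If $A_pf=0$, then $f=T(t)f$. Letting $t\to\infty$ in~\eqref{Eq: LpLq} with some $q>p$ shows $f=0$. So $A_p$ is injective, and it has dense range since $\L^p_\sigma(\Omega)$ is reflexive. By density, \eqref{Eq: H infinity} holds for $\psi(A_p)$ on $\L^p_\sigma(\Omega)$. This is the boundedness of the $\H^\infty(\Sigma_\omega)$-calculus, and Theorem~\ref{Thm: main} is proved.

As a closed subspace of $\L^p$, the space $\L^p_\sigma(\Omega)$ is a UMD space. On such a space, a bounded $\H^\infty$-calculus of angle less than $\pi/2$ implies maximal regularity on $(0,\infty)$, see~\cite[Thm.~4.4 and~4.5]{DHP}. This proves Theorem~\ref{Thm: MR}.\qed

\subsection*{Proof of Theorem~\ref{Thm: NS}}
We use the iteration scheme of Kato~\cite{K} and Giga~\cite{Gig}. Let $Y_{T_0}$ be the Banach space of continuous functions $u:(0,T_0)\to\L^{2p}_\sigma(\Omega)$ for which $t^{3/(4p)}\|u(t)\|_{\L^{2p}}$ is bounded and tends to zero as $t\to0$, normed by the supremum of this quantity. Put
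\begin{align*}
\mathcal Q(u,v)(t):=\int_0^tT(t-\tau)\BP\dv(u(\tau)\otimes v(\tau))\dd\tau.
\end{align*}
For $p\leq q<\infty$ we have $\frac12+\frac32(\frac1p-\frac1q)<1$. Hence~\eqref{Eq: div} gives
\begin{align}\label{Eq: bilinear}
t^{\frac32(\frac1p-\frac1q)}\|\mathcal Q(u,v)(t)\|_{\L^q(\Omega)}\leq Ct^{\frac12-\frac3{2p}}\|u\|_{Y_t}\|v\|_{Y_t},
\end{align}
and $\mathcal Q(u,v)$ is continuous on $(0,T_0)$ with values in $\L^q_\sigma(\Omega)$ by dominated convergence. By~\eqref{Eq: LpLq} and the density of $\C^\infty_{c,\sigma}(\Omega)$, the function $T(\cdot)u_0$ lies in $Y_{T_0}$. Its norm is at most $C\|u_0\|_{\L^p}$ and tends to zero as $T_0\to0$.

By~\eqref{Eq: bilinear} with $q=2p$, the contraction principle provides a solution $u\in Y_{T_0}$ of $u=T(\cdot)u_0-\mathcal Q(u,u)$ as soon as $T_0^{1/2-3/(2p)}\|T(\cdot)u_0\|_{Y_{T_0}}$ is small enough. For $p=3$ the first factor is absent and $T_0=\infty$ is allowed. This gives the assertions on $T_0$. Estimates~\eqref{Eq: LpLq} and~\eqref{Eq: bilinear} give the stated bound for $q<\infty$, and $u(t)\to u_0$ in $\L^p$ as $t\to0$.

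For $q=\infty$, split the integral at $t/2$. On $(0,t/2)$ use~\eqref{Eq: div} from $\L^p$ to $\L^\infty$. On $(t/2,t)$ use~\eqref{Eq: div} from $\L^{2p}$ to $\L^\infty$, whose singularity $(t-\tau)^{-1/2-3/(4p)}$ is integrable, together with the bound already obtained for $q=4p$. Both parts are at most $Ct^{1/2-3/p}\leq C't^{-3/(2p)}$ for $0<t<T_0$, with constants depending on $u$ and, if $p>3$, on $T_0$.\qed

\begin{thebibliography}{99}

\bibitem{AG} K.~Abe and Y.~Giga, \emph{Analyticity of the Stokes semigroup in spaces of bounded functions}, Acta Math. \textbf{211} (2013), 1--46.

\bibitem{AL} M.~Avellaneda and F.-H.~Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem{BS} R.~M.~Brown and Z.~Shen, \emph{Estimates for the Stokes operator in Lipschitz domains}, Indiana Univ. Math. J. \textbf{44} (1995), 1183--1206.

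\bibitem{CM} M.~Costabel and A.~McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010), 297--320.

\bibitem{DHP} R.~Denk, M.~Hieber, and J.~Pr\"uss, \emph{$\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type}, Mem. Amer. Math. Soc. \textbf{166} (2003), no.~788.

\bibitem{DeHP} W.~Desch, M.~Hieber, and J.~Pr\"uss, \emph{$L^p$-theory of the Stokes equation in a half space}, J. Evol. Equ. \textbf{1} (2001), 115--142.

\bibitem{FMM} E.~Fabes, O.~M\'endez, and M.~Mitrea, \emph{Boundary layers on Sobolev--Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains}, J. Funct. Anal. \textbf{159} (1998), 323--368.

\bibitem{G} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

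\bibitem{GHHSS} M.~Geissert, M.~Hess, M.~Hieber, C.~Schwarz, and K.~Stavrakidis, \emph{Maximal $L^p$-$L^q$-estimates for the Stokes equation: a short proof of Solonnikov's theorem}, J. Math. Fluid Mech. \textbf{12} (2010), 47--60.

\bibitem{GS1} J.~Geng and Z.~Shen, \emph{Resolvent estimates for the Stokes operator in bounded and exterior $C^1$ domains}, Math. Ann. \textbf{391} (2025).

\bibitem{GS2} J.~Geng and Z.~Shen, \emph{Resolvent estimates in $L^\infty$ for the Stokes operator in nonsmooth domains}, arXiv:2408.03844.

\bibitem{Gig} Y.~Giga, \emph{Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier--Stokes system}, J. Differential Equations \textbf{62} (1986), 186--212.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{K} T.~Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\mathbb R^m$, with applications to weak solutions}, Math. Z. \textbf{187} (1984), 471--480.

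\bibitem{KW} P.~C.~Kunstmann and L.~Weis, \emph{New criteria for the $H^\infty$-calculus and the Stokes operator on bounded Lipschitz domains}, J. Evol. Equ. \textbf{17} (2017), 387--409.

\bibitem{Lia} S.~Liang, \emph{Maximal regularity for the Stokes operator in bounded $C^1$ domains}, arXiv:2611.04464.

\bibitem{MM} M.~Mitrea and S.~Monniaux, \emph{The regularity of the Stokes operator and the Fujita--Kato approach to the Navier--Stokes initial value problem in Lipschitz domains}, J. Funct. Anal. \textbf{254} (2008), 1522--1574.

\bibitem{MW} M.~Mitrea and M.~Wright, \emph{Boundary value problems for the Stokes system in arbitrary Lipschitz domains}, Ast\'erisque \textbf{344} (2012).

\bibitem{She12} Z.~Shen, \emph{Resolvent estimates in $L^p$ for the Stokes operator in Lipschitz domains}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 395--424.

\bibitem{She26} Z.~Shen, \emph{Resolvent estimates for the Stokes operator in a three-dimensional Lipschitz domain}, arXiv:2609.02552.

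\bibitem{TW} P.~Tolksdorf and K.~Watanabe, \emph{The Navier--Stokes equations in exterior Lipschitz domains: $\L^p$-theory}, J. Differential Equations \textbf{269} (2020), 5765--5801; numbering as in arXiv:1906.02713.

\bibitem{Wat} K.~Watanabe, \emph{Decay estimates of gradient of the Stokes semigroup in exterior Lipschitz domains}, J. Differential Equations \textbf{346} (2023), 277--312.

\end{thebibliography}

\end{document}
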